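\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\pb}{\bar{\mathbf{b}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
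\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\meas}{meas}
\allowdisplaybreaks[1]

\begin{document}

\title[Sub-Alfv\'enic MHD shocks with large data]{On three dimensional steady sub-Alfv\'enic magnetohydrodynamic shocks with large data and strong aligned fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct transonic shock solutions of the three dimensional steady magnetohydrodynamic (MHD) equations without assuming that the nozzle or the flow is close to a symmetric one. The magnetic field is strong and parallel to the velocity. The mass flux, entropy and Bernoulli quantity are given at the entrance, and the stagnation pressure is given at the exit. Suppose that the one dimensional theory, applied to each tube of the potential field, predicts a nondegenerate shock surface whose normal makes an angle less than $\pi/4$ with the field. Then an exact, locally unique slow shock solution exists for every large field strength outside a set of finite measure, and it converges to the predicted flow. The exceptional set comes from small divisors on the shock front and is empty if the tubes converge there. The proof is based on a variational principle that contains the full Rankine--Hugoniot conditions.
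\end{abstract}

\keywords{MHD shock, sub-Alfv\'enic flow, large data, variational principle, small divisors.}
\subjclass[2020]{35L67, 35M12, 35R35, 76H05, 76W05}
\maketitle

\section{Introduction and main results}\label{sec1}

A steady flow of an inviscid, perfectly conducting gas satisfies the MHD equations
\begin{equation}\label{mhd}
\begin{cases}
\dv(\rho\bu)=0,\\
\dv\big(\rho\bu\otimes\bu-\bh\otimes\bh+(P+\frac12|\bh|^2)I_3\big)=0,\\
\dv\big(\rho\bu B+\bh\times(\bu\times\bh)\big)=0,\\
\curl(\bu\times\bh)=0,\quad \dv\bh=0,
\end{cases}
\end{equation}
with density $\rho$, velocity $\bu$, pressure $P$ and magnetic field $\bh$. The gas is polytropic: $P=S\rho^\gamma$ with $\gamma>1$ and entropy $S$, and the Bernoulli quantity is $B=\frac12|\bu|^2+\frac{\gamma P}{(\gamma-1)\rho}$. We study aligned fields,
\begin{equation}\label{aligned}
\bh=\lambda\kappa\rho\bu,
\end{equation}
where $\kappa>0$ is a function and the constant $\lambda>0$ measures the field strength. Let $\Gamma$ be a shock front with unit normal $\bn$ pointing downstream, and let $[f]=f_+-f_-$ be the downstream value minus the upstream value. The Rankine--Hugoniot and entropy conditions are
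\begin{equation}\label{rh}
\begin{cases}
[\rho\bu\cdot\bn]=[B]=[\kappa]=0,\qquad [S]>0,\\
(\rho\bu\cdot\bn)[(1-\lambda^2\kappa^2\rho)\bu]+[P+\frac12|\bh|^2]\,\bn=0.
\end{cases}
\end{equation}

Courant and Friedrichs \cite[Section 147]{CF} predicted that a supersonic stream in a divergent nozzle passes through a shock whose position is fixed by the receiver pressure. In gas dynamics the multidimensional problem has been studied near planar shocks \cite{ChenF,ChenY,FangX,WY26} and near radial shocks \cite{BaeF,LXY,LiuXY,WXX}. For the Euler system, three dimensional perturbations of arbitrary cylindrical and spherical shocks were treated by Weng and Xin \cite{WX} and by Weng \cite{Weng}. The work closest to ours is that of Weng and Yang \cite{WY}, who proved the structural stability of cylindrical shocks for \eqref{mhd}--\eqref{aligned} in the super-Alfv\'enic case; see also \cite{WY2D} for almost flat plane nozzles. In all these results the data are a small perturbation of those of an explicit symmetric solution.

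The type of \eqref{mhd}--\eqref{aligned} depends on the Mach number $M$ and the Alfv\'en number $A$, given by $M^2=\rho|\bu|^2/(\gamma P)$ and $A^2=(\lambda^2\kappa^2\rho)^{-1}$. The system has an elliptic part when $(A^2-1)(M^2-1)(A^2+M^2-1)<0$; see \cite{Chu,Grad}. For $A>1$, as in \cite{WY}, the supersonic flow is found first by solving a hyperbolic problem. We consider the opposite regime, in which $\lambda$ is large. Here both sides of a transonic shock are elliptic-hyperbolic, and they must be found together.

In this regime there is a familiar approximation in solar physics (see, e.g., \cite{CP}). The field is regarded as rigid, and each flux tube carries a one dimensional nozzle flow with its own shock. We prove that this picture is the leading term of an exact three dimensional solution. The geometry and the data are fixed and need not be nearly symmetric, slender or irrotational. The only large parameter is $\lambda$.

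Let $\overline\Omega$ be a compact, connected, oriented, flat three dimensional manifold whose smooth boundary has two components, the entrance $\Sigma$ and the exit $\Sigma_e$. Examples are the region between two nested closed surfaces in $\mathbb R^3$ and the region between two doubly periodic graphs. Nozzles with plane walls are included by reflection (Remark \ref{walls}). Denote by $\bnu$ the unit normal that points into $\Omega$ on $\Sigma$ and out of $\Omega$ on $\Sigma_e$. At the entrance we prescribe
\begin{equation}\label{inlet}
\rho\bu\cdot\bnu=m_0,\qquad (B,S,\kappa)=(B_0,S_0,\kappa_0)\qquad\text{on }\Sigma,
\end{equation}
where $m_0,B_0,S_0,\kappa_0\in C^\infty(\Sigma)$ are positive. At the exit the gas leaves normally with a given stagnation pressure, that is, the pressure it reaches when brought to rest isentropically in the receiver:
\begin{equation}\label{exit}
\bu\times\bnu=0,\qquad S^{-\frac1{\gamma-1}}\Big(\frac{\gamma-1}{\gamma}B\Big)^{\frac{\gamma}{\gamma-1}}=P_e\qquad\text{on }\Sigma_e.
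\end{equation}
Here $P_e$ is a positive constant or, more generally, a smooth positive function on $\Sigma$, evaluated at the point where the streamline entered. There are seven scalar conditions, as in \cite{WY}, but three of them are now at the exit.

We next describe the background solution. Let $\pb=\nabla\bar\varphi$, where
\begin{equation}\label{potential}
\Delta\bar\varphi=0\ \text{ in }\Omega,\qquad \p_{\bnu}\bar\varphi=\kappa_0m_0\ \text{ on }\Sigma,\qquad \bar\varphi=0\ \text{ on }\Sigma_e.
\end{equation}
We assume throughout that $\pb$ has no zero in $\overline\Omega$. Every field line then runs transversally from $\Sigma$ to $\Sigma_e$, and we label it by its starting point $y\in\Sigma$. On the streamline with label $y$, the entropy before and after the shock must be
\[
S_-(y)=S_0(y),\qquad S_+(y)=P_e(y)^{1-\gamma}\Big(\frac{\gamma-1}{\gamma}B_0(y)\Big)^{\gamma}.
\]
For fixed $(B,S)$, Bernoulli's law makes $\rho$ and $P$ functions of the speed $q$. The flux $\rho q$ has its maximum $j_*(B,S)$ at the sonic speed. For $0<s<\kappa_0j_*(B_0,S_\pm)$, let $q_-(s,y)$ be the supersonic root of $\kappa_0\rho q=s$ with constants $(B_0,S_-)(y)$, and let $q_+(s,y)$ be the subsonic root with constants $(B_0,S_+)(y)$. Set
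\begin{equation}\label{F}
F_\pm(s,y)=(P+\rho q^2)\big|_{q=q_\pm(s,y)},\qquad\text{so that}\quad \p_sF_\pm=q_\pm/\kappa_0.
\end{equation}
The last identity follows from $dP=-\rho q\,dq$.

A \emph{background solution} is given by a smooth closed surface $\bar\Gamma\subset\Omega$, crossed once and transversally by each field line, such that
\begin{equation}\label{bg}
|\pb|<\kappa_0j_*(B_0,S_\pm)\ \text{ in }\bar\Omega_\pm,\qquad F_-(|\pb|,y)=F_+(|\pb|,y)\ \text{ on }\bar\Gamma.
\end{equation}
Here $\bar\Omega_-$ and $\bar\Omega_+$ are the closed regions before and after $\bar\Gamma$. The background states $\bar{\bm\Psi}_\pm$ are the values of $\bm\Psi=(\rho,\bu,S,\kappa)$ with velocity $q_\pm(|\pb|,y)\pb/|\pb|$ and $(B,S,\kappa)=(B_0,S_\pm,\kappa_0)(y)$. On each field line they are joined by a normal gas dynamic shock, so $q_->q_+$ and $S_+>S_-$. In general they do not solve \eqref{mhd}.

\begin{proposition}\label{background}
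Suppose that the tubes diverge, $\pb\cdot\nabla|\pb|<0$ in $\overline\Omega$, and that $|\pb|<\kappa_0j_*(B_0,S_0)$ on $\Sigma$. There are smooth functions $P_1<P_2$ on $\Sigma$ such that each $P_e$ with $P_1<P_e<P_2$ has a unique background solution. Every smooth surface in $\Omega$ crossed once and transversally by each field line arises in this way.
\end{proposition}

\begin{proof}
Along a field line the Mach number of the supersonic root has positive derivative. The stagnation pressure behind a normal shock therefore has negative derivative with respect to the position of the shock \cite{CF}. Let $P_2$ and $P_1$ be its values at the two ends of the line, and apply the implicit function theorem. The subsonic root continues to the exit because $|\pb|$ decreases.
\end{proof}

Our main result is the following.

\begin{theorem}\label{existence}
Suppose that the data have a background solution such that
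\begin{equation}\label{H}
\pb\cdot\nabla|\pb|\neq0\qquad\text{and}\qquad |\pb\times\bn|<\pb\cdot\bn\qquad\text{on }\bar\Gamma.
\end{equation}
For every integer $N\ge1$ there are constants $\lambda_0,C_*$ and an open set $\mathcal R\subset(\lambda_0,\infty)$ with
\[
\meas\big(\mathcal R\cap(\lambda,\infty)\big)\le\lambda^{-N}\qquad\text{for all }\lambda\ge\lambda_0,
\]
such that for every $\lambda\in(\lambda_0,\infty)\setminus\mathcal R$ the problem \eqref{mhd}--\eqref{exit} has a solution $\bm\Psi_\pm$ with a single shock front $\Gamma$ and the following properties.
\begin{enumerate}[(1)]
\item The front is $C^\infty$, and $\bm\Psi_\pm$ are $C^\infty$ up to the front and the boundary. There is a homeomorphism $X$ of $\overline\Omega$, which is a smooth diffeomorphism on each of $\bar\Omega_\pm$, fixes $\Sigma$ pointwise, maps $\bar\Gamma$ to $\Gamma$ and maps the lines of $\pb$ to the streamlines. It satisfies
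\begin{equation}\label{est}
\|X-\mathrm{Id}\|_{C^N(\bar\Omega_\pm)}+\|\bm\Psi_\pm\circ X-\bar{\bm\Psi}_\pm\|_{C^N(\bar\Omega_\pm)}\le C_*\lambda^{-2}.
\end{equation}
\item The shock is a slow shock. One has $A<1<M$ upstream and $A^2+M^2<1$ downstream.
\item Suppose that another solution of the same problem, supersonic upstream and subsonic downstream, is described in the same way by a map $\tilde X$ with $\|\tilde X-X\|_{C^9(\bar\Omega_\pm)}\le\lambda^{-2N-15}$. Then the two solutions coincide.
\item Every isometry of $\overline\Omega$ that preserves the data and $\bar\Gamma$ preserves the solution.
\end{enumerate}
If $\pb\cdot\nabla|\pb|>0$ on $\bar\Gamma$, then $\mathcal R$ is empty.
\end{theorem}

\begin{remark}\label{walls}
The hypotheses are open conditions on the data and do not involve $\lambda$. The angle condition in \eqref{H} holds on any level surface of $\bar\varphi$. Hence, for every nozzle and inflow as in Proposition \ref{background}, the theorem applies to a nonempty open set of functions $P_e$. It also applies, with constant $P_e$, in a fixed neighborhood of the data of any radial shock.

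The nozzle $(r_1,r_2)\times(-\theta_0,\theta_0)\times(-1,1)$ of \cite{WY} becomes, after reflection, the flat manifold $(r_1,r_2)\times(\mathbb R/4\theta_0\mathbb Z)\times(\mathbb R/4\mathbb Z)$. For data with smooth even extensions, part (4) gives $\bu\cdot\bn=\bh\cdot\bn=0$ on the walls.
\end{remark}

\begin{remark}
We do not treat curved walls, or the static pressure in place of the stagnation pressure in \eqref{exit}. We also make no assertion for $\lambda\in\mathcal R$. In divergent tubes the linearized problem does degenerate along a sequence $\lambda_j\to\infty$ (Remark \ref{resonance}). Finally, the theorem concerns the steady problem only. In the time dependent problem slow shocks are subject to a corrugation instability \cite{BMZ,SE}.
\end{remark}

The first step of the proof is to observe that, under \eqref{inlet}--\eqref{exit}, the whole problem is the Euler--Lagrange equation of one functional of the streamlines. After the transverse displacement of the streamlines is eliminated, its second variation is an operator on the front of the form $\lambda^{-2}(a-\lambda^{-2}\cM)$. Here $a$ is the coefficient of the one dimensional theory, and $\cM$ is a symmetric operator of order one that describes the bending of the field by the displaced shock. The angle condition makes $\cM$ positive at high frequencies. In divergent tubes $a$ is also positive, so small divisors appear at wavelength $\lambda^{-2}$. They are controlled by showing that the eigenvalues cross zero monotonically as $\lambda$ varies.

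Several tools are borrowed. The functional combines the magnetic energy \cite{KK} with the integrand $P+\rho q^2$, which goes back to Bateman \cite{Bateman}; see \cite{Grad} for the reduction of aligned flows and \cite{GG} for jump conditions derived from Hamilton's principle. Buffoni and Wahl\'en \cite{BW} used a degenerate second variation and Nash--Moser iteration to construct smooth three dimensional rotational flows. Combining approximate solutions of high order with gaps between crossing eigenvalues is an idea from the study of concentration phenomena \cite{MMP,MM}. Our iteration uses an approximate inverse as in \cite{Zehnder} and allows polynomially large constants as in \cite{TZ}.

Section \ref{reformulation} derives the variational formulation and its linearization. Section \ref{proof} contains the linear estimates, the analysis of the small divisors and the iteration.

\section{The reformulation of the shock problem}\label{reformulation}

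\subsection{The reformulation of the steady MHD equations in terms of the streamline map}

Put $\beta=\lambda^{-2}$ and $\bb=\kappa\rho\bu$, so that $\bh=\lambda\bb$. Let
\[
\D=[-1,1]\times\Sigma,\qquad \D_\pm=\{(t,y)\in\D:\pm t\ge0\},\qquad d\mu=\kappa_0m_0\,dA,
\]
where $dA$ is the area element of $\Sigma$. A \emph{streamline map} is a homeomorphism $X:\D\to\overline\Omega$ with $X(-1,y)=y$ whose restrictions to $\D_\pm$ are smooth diffeomorphisms onto their images $\Omega_\pm$. Write $\Gamma=X(\{0\}\times\Sigma)$ and $X^*dx=J\,dt\,d\mu$. At the point $X(t,y)$ define
\begin{equation}\label{state}
\bb=\frac{\p_tX}{J},\quad (B,S,\kappa)=(B_0,S_\pm,\kappa_0)(y),\quad \bu=q_\pm(|\bb|,y)\frac{\bb}{|\bb|},\quad \rho=\frac{|\bb|}{\kappa|\bu|}.
\end{equation}
We only consider maps with $|\bb|<\kappa_0j_*(B_0,S_\pm)$ in $\Omega_\pm$.

For any function $f(y)$ and any smooth $\phi$,
\[
\int_\Omega f\,\bb\cdot\nabla\phi\,dx=\int_\D\p_t(f\,\phi\circ X)\,dt\,d\mu.
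\]
Thus $\bb$, $\rho\bu$ and $\rho\bu B$ are divergence free in the sense of distributions, and $\bb\cdot\bnu=\kappa_0m_0$ on $\Sigma$. Since $\bu\times\bh=0$, the state \eqref{state} satisfies all of \eqref{mhd}--\eqref{exit} except possibly the balance of momentum and $\bu\times\bnu=0$.

Conversely, suppose that $X$ parametrizes the streamlines and the front of a solution that is supersonic upstream and subsonic downstream. Then $B$ and $\kappa$ are constant on streamlines, and so is $S$ on each side. The field $\bb$ is divergence free and parallel to $\p_tX$, with flux $d\mu$ through $\Sigma$. Hence the solution has the form \eqref{state}.

Define
\begin{equation}\label{I}
W_\pm(\bb,y)=\tfrac12|\bb|^2-\beta F_\pm(|\bb|,y),\qquad I_\beta(X)=\sum_\pm\int_{\Omega_\pm}W_\pm(\bb,y)\,dx.
\end{equation}
From now on, volume integrals are summed over the two sides and derivatives are taken on each side. By \eqref{F},
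\[
\bg:=\p_{\bb}W=\bb-\beta\bu/\kappa=(1-A^2)\bb,\qquad T:=\bg\cdot\bb-W=\tfrac12|\bb|^2+\beta P.
\]
Therefore $\sigma:=\bg\otimes\bb-TI_3$ is $-\beta$ times the momentum flux in \eqref{mhd}.

\begin{lemma}[Equivalence]\label{equiv}
Suppose that $A<1$. The state \eqref{state} solves \eqref{mhd}--\eqref{exit} if and only if $X$ is a critical point of $I_\beta$ among streamline maps.
\end{lemma}

\begin{proof}
In local Euclidean coordinates, compose $X$ with $x\mapsto x+s\bv(x)$. The label $y$ is unchanged. The field $\bb$ becomes $(\bb+s\,\bb\cdot\nabla\bv)/D_s$ and $dx$ becomes $D_s\,dx$, where
\begin{gather*}
D_s=\det(I_3+s\nabla\bv)=1+s\dv\bv+\tfrac12s^2\mathcal N(\bv,\bv)+O(s^3),\\
\mathcal N(\bv,\bv')=\dv\bv\dv\bv'-\operatorname{tr}(\nabla\bv\nabla\bv')=\dv(\bv\dv\bv'-\bv\cdot\nabla\bv').
\end{gather*}
The first and second derivatives of the integrand at $s=0$ are therefore
\begin{equation}\label{var}
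\sigma:\nabla\bv\qquad\text{and}\qquad W_{\bb\bb}(L\bv,L\bv)-T\mathcal N(\bv,\bv),
\end{equation}
where $L\bv=\bb\cdot\nabla\bv-\bb\dv\bv$. The admissible fields $\bv$ are continuous, smooth on each side, zero on $\Sigma$ and tangent to $\Sigma_e$. Hence $X$ is critical exactly when $\dv\sigma=0$ on each side, $[\sigma]\bn=0$ on $\Gamma$, and $(\sigma\bnu)\times\bnu=(1-A^2)(\bb\cdot\bnu)\,\bb\times\bnu=0$ on $\Sigma_e$.
\end{proof}

\subsection{Reduction to a problem on a fixed domain}

Let $\Phi$ be a streamline map of $\pb$ that is smooth on all of $\D$ and sends $\{0\}\times\Sigma$ to $\bar\Gamma$. To make it canonical, let the arc length on each line be the fractional linear function of $t$ with the required values at $t=-1,0,1$. We identify $\overline\Omega$ with $\D$ by $\Phi$. Write $\bar J$ for the Jacobian of $\Phi$, and $\be=\bar J\,\pb$ for the coordinate field $\p_t$. Streamline maps near $\Phi$ have the form
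\[
X_z(t,y)=\big(t+z^0(t,y),\ \exp_yz'(t,y)\big),\qquad z=(z^0,z'),
\]
where $\exp$ is the exponential map of $\Sigma$.

Let $\cX$ be the space of continuous vector fields $z$ on $\D$ that are smooth on $\D_\pm$ and satisfy $z(-1,\cdot)=0$ and $z^0(1,\cdot)=0$. Let $\cY$ be the space of functionals on $\cX$ of the form
\[
\ell[w]=\int_\D f\cdot w+\int_\Sigma f_0\cdot w(0,\cdot)+\int_\Sigma f_1\cdot w'(1,\cdot),
\]
with $f$ smooth on $\D_\pm$ and $f_0,f_1$ smooth. We write $|z|_k$ for the $C^k$ norm on the two sides, and $|\ell|_k$ for that of the densities $(f,f_0,f_1)$.

For $|z|_1$ small, write $I_\beta(z)=I_\beta(X_z)$ and $\cF(z,\beta)=DI_\beta(z)\in\cY$. The densities of $\cF$ are smooth functions of $\beta$, the point, and the derivatives of $z$ of order at most two.

The functional does not change when the streamlines are reparametrized with $t=-1,0,1$ kept fixed. Hence, for every $f$ that is smooth on $\D_\pm$ and vanishes at $t=-1,0,1$,
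\begin{equation}\label{gauge}
\cF(z,\beta)[f(\be+\p_tz)]=0,\qquad D^2I_\beta(z)[w,f(\be+\p_tz)]=-\cF(z,\beta)[f\p_tw].
\end{equation}
The second identity is the derivative of the first in the direction $w\in\cX$.

\subsection{The linearization of the equations and the Rankine--Hugoniot conditions}

A variation $w\in\cX$ of $z$ moves $X=X_z$ with a velocity that can be written uniquely as
\[
\bv=\zeta\,\be+\p_yX\,\eta,
\]
where $\zeta$ is a function and $\eta$ is tangent to $\Sigma$. Write $w=\cT_z(\zeta,\eta)$. The map $\cT_z$ is a pointwise invertible linear map whose coefficients depend smoothly on $(z,\nabla_yz)$. It is a bijection of $\cX$, and $\cT_z(\zeta,0)=(\zeta,0)$.

Because of \eqref{gauge}, we only need one function $\zeta$ for each trace $\psi=\zeta(0,\cdot)$. Let $\Lambda=(1+\Delta_H)^{1/2}$, where $\Delta_H\ge0$ is the Hodge Laplacian on functions and vector fields on $\Sigma$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and put $E\psi=\chi(t\Lambda)\psi$. We write $\|\cdot\|_s$ for the norm of $H^s(\Sigma)$. Then $E\psi$ vanishes near $t=\pm1$, and
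\[
\|E\psi\|_{H^{k+1}(\D)}\le C_k\|\psi\|_{k+1/2},\qquad \sup_t\|E\psi(t)\|_0\le C\|\psi\|_0.
\]
For $V=(\psi,\eta)$ we take $\zeta=E\psi$ and set
\begin{gather*}
\cT_zV=\cT_z(\zeta,\eta),\qquad \mathcal DV=(\zeta,\p_t\zeta,\nabla_y\zeta,\eta,\p_t\eta,\dv_y\eta),\\
Q_{z,\beta}(V,V')=D^2I_\beta(z)[\cT_zV,\cT_zV'].
\end{gather*}
The energy space is $\cH=H^{1/2}(\Sigma)\times\cH_0$, where
\[
\cH_0=\{\eta\in L^2(\D):\ \p_t\eta,\ \dv_y\eta\in L^2(\D),\ \eta(-1,\cdot)=0\},
\]
with norm $\|V\|_\cH=\|\mathcal DV\|_{L^2(\D)}$. Smooth elements are dense in $\cH$, and $\Lambda$ commutes with $\mathcal D$. The norm does not control the curl of $\eta$ in $y$. This is why the linearized problem loses derivatives.

The variation of $\bb$ at a fixed point of space is $\delta\bb=L\bv-\bv\cdot\nabla\bb=\curl(\bv\times\bb)$. In the coordinates given by $X$ one has $\bb=J^{-1}\p_t$. Hence
\begin{equation}\label{db}
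\delta\bb=J^{-1}\big(\p_yX\,\p_t\tilde\eta-(\dv_\mu\tilde\eta)\,\p_tX\big)\qquad\text{if }\ \bv=f\,\p_tX+\p_yX\,\tilde\eta,
\end{equation}
where $\dv_\mu$ is the divergence in $y$ with respect to $d\mu$. Denote normal and tangential parts by the subscripts $n$ and $\tau$. On either side of $\Gamma$, and likewise on $\Sigma$,
\begin{equation}\label{dbn}
\delta\bb\cdot\bn=\dv_\Gamma(v_n\bb_\tau-b_n\bv_\tau).
\end{equation}
We write $\langle\,\cdot\,\rangle$ for the mean of the two traces on $\Gamma$.

\begin{lemma}\label{second}
\begin{enumerate}[(1)]
\item One has $Q_{z,\beta}(V,V')=\int_\D\mathbb A\,\mathcal DV\cdot\mathcal DV'\,dt\,dA$. On each side, the symmetric matrix $\mathbb A$ is a smooth function of $\beta$, the point, and the derivatives of $z$ up to a fixed order.
\item For piecewise smooth $V\in\cH$,
\begin{equation}\label{Qmain}
Q_{z,\beta}(V,V)=\int_\Omega W_{\bb\bb}(\delta\bb,\delta\bb)-2\int_\Gamma\frac{[T]}{b_n}\,v_n\langle\delta\bb\cdot\bn\rangle+R(V),
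\end{equation}
where $|R(V)|\le C(z)\|V\|_\cH\big(\|\psi\|_0+\sup_t\|\eta(t)\|_0\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a term \emph{lower order} if it is a volume integral of $(\zeta,\eta)$ times $\mathcal DV$, or an integral over $\Gamma$ or $\Sigma_e$ of a quadratic form in $(\zeta,\eta)$. The coefficients may depend on finitely many derivatives of $z$. Such terms satisfy the bound stated for $R$.

By \eqref{var}, $Q(V,V)$ is the integral of $W_{\bb\bb}(L\bv,L\bv)-T\mathcal N(\bv,\bv)+\sigma:\nabla\bm\alpha$, where $\bm\alpha$ is the acceleration of the curve $s\mapsto X_{z+s\cT_zV}$. Since $\bm\alpha$ is pointwise quadratic in $(\zeta,\eta)$, the last term is lower order after an integration by parts.

Put $\bv_1=\zeta\be$ and $\bv_2=\p_yX\,\eta$. Then $\nabla\bv_1$, $\bb\cdot\nabla\bv_2$ and $\dv\bv_2=J^{-1}\dv_\mu(J\eta)$ are linear in $\mathcal DV$, and hence so is $L\bv$. Moreover $\mathcal N(\bv,\bv)=\dv Z$, with
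\[
Z=\zeta^2(\be\dv\be-\be\cdot\nabla\be)+2(\bv_2\dv\bv_1-\bv_2\cdot\nabla\bv_1)+(\bv_2\dv\bv_2-\bv_2\cdot\nabla\bv_2).
\]
Thus
\[
-\int_\Omega T\mathcal N(\bv,\bv)=\int_\Omega\nabla T\cdot Z+\int_\Gamma[TZ\cdot\bn]-\int_{\Sigma_e}TZ\cdot\bnu.
\]
The field $\bv_2$ is tangent to $\Sigma$, $\Gamma$ and $\Sigma_e$. Therefore
\[
-\int_\Omega\nabla T\cdot(\bv_2\cdot\nabla\bv_2)=\int_\Omega\nabla^2T(\bv_2,\bv_2)+(\bv_2\cdot\nabla T)\dv\bv_2,
\]
and $\int\nabla T\cdot Z$ is lower order. The normal component of $\bv_2\cdot\nabla\bv_2$ on $\Gamma$ and $\Sigma_e$ is given by the second fundamental form. So the exit term is lower order, and on $\Gamma$ we have $Z\cdot\bn=-2(\be\cdot\bn)\,\bv_2\cdot\nabla\psi$ up to a quadratic form in $(\psi,\eta)$. Consequently, modulo lower order terms,
\begin{equation}\label{Q1}
Q(V,V)\equiv\int_\Omega W_{\bb\bb}(L\bv,L\bv)-2\int_\Gamma[T](\be\cdot\bn)\,\bv_2\cdot\nabla\psi.
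\end{equation}

To obtain (1), write each surface term as the integral over the adjacent region $\D_\pm$ of a $t$-derivative, using a cutoff in $t$. The only resulting term that is not quadratic in $\mathcal DV$ has the form $\int c\,\eta\cdot\nabla_y\p_t\zeta$, and it equals $-\int\p_t\zeta\dv_y(c\eta)$.

To obtain (2), replace $L\bv$ by $\delta\bb$ in \eqref{Q1}, and integrate the surface term by parts to get $2\int_\Gamma[T]v_n\dv_\Gamma\bv_2$. Both errors are lower order. By \eqref{dbn}, $\langle\delta\bb\cdot\bn\rangle+b_n\dv_\Gamma\bv_2$ is linear in $(\psi,\nabla\psi,\eta)$. Since $v_n=(\be\cdot\bn)\psi$ and $2\psi\nabla\psi=\nabla\psi^2$, its contribution is lower order after one more integration by parts.
\end{proof}

By Lemma \ref{equiv}, the shock problem has become the following.

\medskip
\noindent{\bf Problem V.} Find a small $z\in\cX$ such that $\cF(z,\beta)=0$.

\begin{theorem}\label{main}
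Assume \eqref{H}, and let $K\ge4$ be an integer. There are $\beta_0>0$, a smooth family $z_\beta\in\cX$ $(0\le\beta\le\beta_0)$ with $z_0=0$, and an open set $\mathcal B\subset(0,\beta_0)$ with
\begin{equation}\label{meas}
\meas(\mathcal B\cap(0,\delta))\le C\delta^{K-1}\qquad\text{for all }\delta>0,
\end{equation}
such that the following holds for $\beta\in(0,\beta_0)\setminus\mathcal B$.
\begin{enumerate}[(1)]
\item Problem V has a solution $z$ with $|z-z_\beta|_{K+9}\le\beta^{K+5}$.
\item Every solution $\tilde z$ with $|\tilde z-z|_9\le\beta^{K+4}$ defines the same flow as $z$.
\end{enumerate}
The family $z_\beta$ is invariant under the isometries that preserve the data and $\bar\Gamma$. If $\pb\cdot\nabla|\pb|>0$ on $\bar\Gamma$, then $\mathcal B=\emptyset$.
\end{theorem}

Theorem \ref{existence} follows by taking $K=N+3$, $X=X_z\circ\Phi^{-1}$ and $\mathcal R=\{\lambda>\lambda_0:\lambda^{-2}\in\mathcal B\}$. Summing \eqref{meas} over dyadic intervals gives $\meas(\mathcal R\cap(\lambda,\infty))\le C\lambda^{5-2K}$, which is at most $\lambda^{-N}$ for large $\lambda$. The estimate \eqref{est} follows from \eqref{state} and $|z|_{K+9}\le C\beta$.

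For part (2), note that $A^2=O(\beta)$ and that the slow characteristic speed in the direction $\bn$ is $(\gamma P/\rho)^{1/2}\,b_n/|\bb|+O(\beta)$. Thus $\bu\cdot\bn$ exceeds this speed upstream, is below it downstream, and is below the normal Alfv\'en speed on both sides. Part (3) is part (2) of Theorem \ref{main}. Part (4) follows from the same uniqueness statement, because the image of $z$ under a symmetry is a solution within $2\beta^{K+5}$ of $z$.

\section{Proof of Theorem \ref{main}}\label{proof}

The number $\beta_0$ will be decreased several times. Constants do not depend on $\beta$ unless this is indicated.

\medskip
{\bf Step 1.} We show that invertibility in the energy space implies tame estimates.

\begin{lemma}\label{tame}
There are $r_0\in\mathbb N$, $\delta_0>0$ and constants $C_k,c_k$ with the following property. Let $|z|_{r_0}+\beta\le\delta_0$, and suppose that $Q_{z,\beta}:\cH\to\cH'$ has an inverse of norm at most $\Theta$, where $\Theta\ge1$. Given $\ell\in\cY$, let $V\in\cH$ solve
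\[
Q_{z,\beta}(V,V')=\ell[\cT_zV']\qquad\text{for all }V'\in\cH.
\]
Then $\cT_zV\in\cX$, and for all $k\ge0$,
\begin{equation}\label{tame1}
|\cT_zV|_k\le C_k\Theta^{c_k}\big(|\ell|_{k+r_0}+|z|_{k+r_0}|\ell|_{r_0}\big).
\end{equation}
The same statement holds with $\{0\}\times\cH_0$ in place of $\cH$.
\end{lemma}

\begin{proof}
Put $\tilde\ell=\ell\circ\cT_z$ and $N_k=\|\Lambda^kV\|_\cH$. Then $N_0\le C\Theta|\tilde\ell|_0$. Since $\Lambda$ commutes with $\mathcal D$, Lemma \ref{second}(1) gives
\[
Q_{z,\beta}(\Lambda^kV,V')=\tilde\ell[\Lambda^kV']+\int_\D(\mathbb A\Lambda^k-\Lambda^k\mathbb A)\mathcal DV\cdot\mathcal DV'.
\]
First use this identity with $\Lambda^k(1+\varepsilon\Lambda^2)^{-k/2}$ in place of $\Lambda^k$. These operators in $y$ have scalar principal symbols, so their commutators with $\mathbb A$ are of order $k-1$, uniformly in $\varepsilon$. By induction every $N_k$ is finite.

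For even $k$, $\Lambda^k$ is a differential operator. The Leibniz rule and interpolation give
\[
N_k\le C_k\Theta\big(|\tilde\ell|_k+|\mathbb A|_1N_{k-1}+|\mathbb A|_kN_0\big).
\]
We absorb $N_{k-1}$ by interpolation between $N_0$ and $N_k$, and obtain
\begin{equation}\label{tang}
N_k\le C_k\Theta^{k+1}\big(|\tilde\ell|_k+(1+|\mathbb A|_k)|\tilde\ell|_0\big).
\end{equation}
This controls all derivatives of $\zeta=E\psi$, and all $y$-derivatives of $\eta$ and $\p_t\eta$.

Now test with $V'=(0,\eta')$ supported in the interior of $\D_\pm$. This gives a second order system for $\eta$, with coefficients $\mathbb A,\nabla\mathbb A$ and with a source formed from $\tilde\ell$ and derivatives of $\zeta$ of order at most two. The coefficient of $\p_t^2\eta$ is definite. For $(z,\beta)=(0,0)$ this follows from the identity \eqref{Q0} below, and it persists by continuity. Hence $\p_t^2\eta$ is expressed by terms of order at most two that contain at most one $t$-derivative of $\eta$. Induction on the number of $t$-derivatives, with the usual product and interpolation inequalities, turns \eqref{tang} into a tame bound for $\eta$ in $H^k(\D_\pm)$.

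The Sobolev embedding and the tame bounds for $\mathbb A$ and $\cT_z$ in terms of $z$ now give \eqref{tame1}. The continuity of $\eta$ at $t=0$ and its vanishing at $t=-1$ are part of the definition of $\cH_0$. The proof for $\{0\}\times\cH_0$ is the same.
\end{proof}

{\bf Step 2.} We construct an approximate solution of infinite order. Write $I_\beta=I_0-\beta I^1$. For every streamline map, $\bb-\pb$ is divergence free and has no flux through any part of $\Sigma$. By \eqref{potential}, $\int\pb\cdot(\bb-\pb)=0$, and so
\[
I_0(z)-I_0(0)=\frac12\int_\Omega|\bb-\pb|^2\,dx=\frac12\int_\D|\bb\circ X_z-\pb\circ X_z|^2J\,dt\,d\mu.
\]
If $z'=0$, then $\bb=\pb$. Hence
\begin{equation}\label{crit0}
DI_0(z^0,0)=0,\qquad D^2I_0(z^0,0)[(\zeta,0),\,\cdot\,]=0\qquad\text{for all small }z^0.
\end{equation}
Along a variation starting at $z=0$, the derivative of $\bb\circ X_z-\pb\circ X_z$ is $\delta\bb$. By \eqref{db},
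\begin{equation}\label{Q0}
Q_{0,0}(V,V)=\int_\D\bar J^{-1}\big|\p_y\Phi\,\p_t\eta-(\dv_\mu\eta)\,\p_t\Phi\big|^2\,dt\,d\mu\ge c\|\eta\|_{\cH_0}^2.
\end{equation}
The last inequality uses $\eta(-1,\cdot)=0$.

Near $t=0$ let $G(t,y)=(F_--F_+)(|\pb(t,y)|,y)$. Then $G(0,\cdot)=0$ by \eqref{bg}, and
\begin{equation}\label{I1}
I^1(z^0,0)=I^1(0)+\int_\Sigma\int_0^{z^0(0,y)}G\bar J\,dt\,d\mu.
\end{equation}
By \eqref{F} and \eqref{H}, the function
\begin{equation}\label{a}
a:=-\bar J\,\p_tG\big|_{t=0}=-\bar J^{\,2}\,\frac{q_--q_+}{\kappa_0}\;\pb\cdot\nabla|\pb|\,\Big|_{\bar\Gamma}
\end{equation}
has a strict sign on the connected surface $\Sigma$. It is positive when the tubes diverge.

Restrict $I_\beta$ to fields $z=((1-t^2)\xi(y),z')$. Let $\mathcal G_1$ be its gradient in $\xi$ with respect to $d\mu$, and let $\mathcal G_2$ be its derivative in $z'$. Put $z'=\beta\eta$. By \eqref{crit0}, $\beta^{-1}\mathcal G_1$ and $\beta^{-1}\mathcal G_2$ are smooth in $(\xi,\eta,\beta)$ up to $\beta=0$. At $\beta=0$, \eqref{crit0} and \eqref{I1} give
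\[
\beta^{-1}\mathcal G_1=-(G\bar J)(\xi(y),y),\qquad \beta^{-1}\mathcal G_2\big|_{\xi=0}=Q_{0,0}\big((0,\eta),(0,\cdot)\big)-DI^1(0)[(0,\cdot)].
\]
By \eqref{Q0} and Lemma \ref{tame}, this limit system has a piecewise smooth solution $(0,\eta_0)$. Its linearization there is triangular. The diagonal entries are multiplication by $a$ and the restriction of $Q_{0,0}$ to $\cH_0$, and both are invertible on smooth data. Hence the system $\beta^{-1}\mathcal G_i=0$ has a unique formal power series solution starting with $(0,\eta_0)$. By uniqueness, its coefficients have all the symmetries of the problem.

Summing the series by Borel's method gives a smooth invariant family $z_\beta\in\cX$ with $z_0=0$, on which $\mathcal G_1$ and $\mathcal G_2$ vanish to infinite order in $\beta$. Any $w\in\cX$ differs from a field of the restricted form by $f(\be+\p_tz_\beta)$, where
\[
f=\frac{w^0-(1-t^2)w^0(0,\cdot)}{1+\p_tz^0_\beta}.
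\]
Thus \eqref{gauge} gives
\begin{equation}\label{approx}
|\cF(z_\beta,\beta)|_k\le C_{k,n}\beta^n\qquad\text{for all }k,n.
\end{equation}

{\bf Step 3.} We reduce the linearized problem to the front. By Lemma \ref{second}(1), $Q_\beta:=Q_{z_\beta,\beta}$ is a smooth family of bounded symmetric operators $\cH\to\cH'$. Write its blocks with respect to $(\psi,\eta)$ as $Q_\beta^{ij}$, $i,j=1,2$. By \eqref{Q0}, $Q_0^{11}=0$ and $Q_0^{21}=0$, while $Q^{22}_\beta$ is uniformly coercive. Define
\[
\cL_\beta=Q^{11}_\beta-Q^{12}_\beta(Q^{22}_\beta)^{-1}Q^{21}_\beta,\qquad\text{so that}\quad \cL_\beta(\psi,\psi)=\min_{\eta\in\cH_0}Q_\beta(V,V).
\]
The second term in $\cL_\beta$ is $O(\beta^2)$. For smooth $\psi$, the first is
\[
Q_\beta^{11}(\psi,\psi)=\p_s^2\,I_\beta\big(z_\beta+s(E\psi,0)\big)\big|_{s=0}.
\]
Differentiate at $\beta=0$. The term containing $\p_\beta z_\beta$ vanishes by \eqref{crit0}. The remaining term is $-\p_s^2I^1(sE\psi,0)|_{s=0}=\int a\psi^2d\mu$, by \eqref{I1}. Taylor's formula yields
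\begin{equation}\label{L}
\cL_\beta(\psi,\psi)=\beta\int_\Sigma a\psi^2\,d\mu-\beta^2\cM_\beta(\psi,\psi),
\end{equation}
where $\cM_\beta$, $0\le\beta\le\beta_0$, is a smooth family of bounded symmetric forms on $H^{1/2}(\Sigma)$. In particular,
\begin{equation}\label{Lip}
|\cM_\beta(\psi,\psi)-\cM_{\beta'}(\psi,\psi)|\le C|\beta-\beta'|\,\|\psi\|_{1/2}^2.
\end{equation}

{\bf Step 4.} We now use the angle condition.

\begin{lemma}\label{garding}
There are $c,C>0$ such that $\cM_\beta(\psi,\psi)\ge c\|\psi\|_{1/2}^2-C\|\psi\|_0^2$ for all small $\beta\ge0$.
\end{lemma}

\begin{proof}
It is enough to find $c>0$ such that, for every small $\beta>0$ and every smooth $\psi$, some $V=(\psi,\eta)$ satisfies
\begin{equation}\label{goal}
Q_\beta(V,V)\le-2c\beta^2\|\psi\|_{1/2}^2+C_\beta\|\psi\|_0^2.
\end{equation}
Indeed, \eqref{L} then gives $\cM_\beta(\psi,\psi)\ge2c\|\psi\|^2_{1/2}-C'_\beta\|\psi\|_0^2$. We use this at one small value $\beta_1$ and pass to all $\beta\le\beta_1$ by \eqref{Lip}.

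Fix $\beta$ and let $X=X_{z_\beta}$. By \eqref{approx}, $[\sigma]\bn=b_n[\bg]-[T]\bn=O(\beta^2)$ on $\Gamma$. Also $[\bg]=[\bb]-\beta[\bu]/\kappa$, and $[\bb]$ is tangent to $\Gamma$. Separating normal and tangential parts, we get
\[
d_0:=\frac{[T]}{\beta b_n}=-\frac{[\bu]\cdot\bn}{\kappa}+O(\beta),\qquad \bd:=\frac{[\bb]}{\beta}=\frac{[\bu]_\tau}{\kappa}+O(\beta).
\]
At $\beta=0$ the jump $[\bu]$ is a nonzero multiple of $\pb$. Hence \eqref{H} implies
\begin{equation}\label{angle}
d_0^2-|\bd|^2\ge c_0>0\qquad\text{for small }\beta.
\end{equation}

Let $v_n=(\be\cdot\bn)\psi$ and $|D|=(-\Delta_\Gamma)^{1/2}$. Let $\phi_\pm$ be harmonic in $\Omega_\pm$, with
\begin{gather*}
\p_{\bn}\phi_\pm=\frac\beta2\Big(|D|(d_0v_n)\pm\dv_\Gamma(v_n\bd)\Big)\ \text{ on }\Gamma,\\
\p_{\bnu}\phi_-=0\ \text{ on }\Sigma,\qquad \phi_+=0\ \text{ on }\Sigma_e.
\end{gather*}
The data on $\Gamma$ have mean zero, so these functions exist, and $\|\nabla\phi_\pm\|_{L^2}\le C\|\psi\|_{1/2}$.

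We choose $\eta$ so that $\delta\bb=\nabla\phi_\pm$. On each side write
\[
\nabla\phi_\pm=J^{-1}(f^0\p_tX+\p_yX\,f'),\qquad \be=\alpha\,\p_tX+\p_yX\,\vartheta.
\]
Solve $\p_t(\eta+\zeta\vartheta)=f'$ on each side, with $\eta(-1,\cdot)=0$ and $\eta$ continuous at $t=0$. By \eqref{db}, $\delta\bb-\nabla\phi_\pm$ is parallel to $\bb$. It is also divergence free, so on each side it equals $\bb$ times a function of the label. By \eqref{dbn}, its normal component vanishes on $\Sigma$. That component has no jump across $\Gamma$, since
\[
[\delta\bb\cdot\bn]=\beta\dv_\Gamma(v_n\bd)=[\p_{\bn}\phi].
\]
Hence $\delta\bb=\nabla\phi_\pm$. In particular $\dv_\mu(\eta+\zeta\vartheta)=-f^0$, and so $\|V\|_\cH\le C\|\psi\|_{1/2}$.

Next we estimate the remainder in \eqref{Qmain}. By construction,
\[
\sup_t\|\eta(t)\|_0\le C\|\psi\|_0+\int_{-1}^1\|f'(t)\|_0\,dt.
\]
The part $|t|<\delta$ of the integral is at most $C\delta^{1/2}\|\psi\|_{1/2}$. On $|t|>\delta$ the map $\psi\mapsto f'$ is compact from $H^{1/2}$ to $L^2$, by local elliptic regularity. By Ehrling's lemma, that part is at most $\varepsilon\|\psi\|_{1/2}+C_{\beta,\delta,\varepsilon}\|\psi\|_0$. Therefore, for every $\varepsilon>0$,
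\[
|R(V)|\le\varepsilon\|\psi\|_{1/2}^2+C_{\beta,\varepsilon}\|\psi\|_0^2.
\]

The Neumann-to-Dirichlet operators of $\Omega_\pm$ on $\Gamma$ equal $|D|^{-1}$ modulo pseudodifferential operators of order $-2$ \cite[Chapter 7]{Taylor}. Hence
\[
\int_\Omega|\nabla\phi_\pm|^2=\frac{\beta^2}2(Y_1+Y_2)+O_\beta(\|\psi\|_0^2),
\]
where
\[
Y_1=\big\||D|^{1/2}(d_0v_n)\big\|^2_{L^2(\Gamma)},\qquad Y_2=\big\||D|^{-1/2}\dv_\Gamma(v_n\bd)\big\|^2_{L^2(\Gamma)}.
\]
The surface term in \eqref{Qmain} equals $-\beta^2Y_1$, and $W_{\bb\bb}=I_3+O(\beta)$. Thus
\[
Q_\beta(V,V)\le\frac{\beta^2}{2}\big\{(1+C\beta)Y_2-(1-C\beta)Y_1\big\}+\varepsilon\|\psi\|_{1/2}^2+C_{\beta,\varepsilon}\|\psi\|_0^2.
\]
The expression in braces is the quadratic form, in $v_n$, of a first order pseudodifferential operator on $\Gamma$. By \eqref{angle}, its principal symbol at a covector $\mathbf p$ satisfies
\[
(1+C\beta)\frac{(\bd\cdot\mathbf p)^2}{|\mathbf p|}-(1-C\beta)d_0^2|\mathbf p|\le-\frac{c_0}2|\mathbf p|.
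\]
The norms $\|v_n\|_{H^{1/2}(\Gamma)}$ and $\|\psi\|_{1/2}$ are equivalent uniformly in $\beta$. G\aa rding's inequality gives \eqref{goal} when $\varepsilon$ is a small multiple of $\beta^2$.
\end{proof}

{\bf Step 5.} We remove the resonant values of $\beta$. If $a<0$, then \eqref{L} and Lemma \ref{garding} give $-\cL_\beta(\psi,\psi)\ge c\beta^2\|\psi\|^2_{1/2}$ for all small $\beta$. In this case we take $\mathcal B=\emptyset$.

Suppose that $a>0$. Choose $C_1$ so that $\cM_\beta(\psi,\psi)+C_1\int a\psi^2d\mu$ is uniformly equivalent to $\|\psi\|_{1/2}^2$. Let $\omega_1(\beta)\le\omega_2(\beta)\le\cdots$ be the eigenvalues of $\cM_\beta$ in $L^2(a\,d\mu)$. The min-max principle, Weyl's law for $\Lambda$ on the surface $\Sigma$, and \eqref{Lip} show that each $\omega_j$ is Lipschitz and
\begin{equation}\label{weyl}
c\sqrt j\le\omega_j+C_1\le C\sqrt j,\qquad |\omega_j'|\le C(\omega_j+C_1)\quad\text{a.e.}
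\end{equation}
Consequently, if $\beta_0$ is small, then almost everywhere on the set where $\beta\omega_j\ge\frac12$,
\begin{equation}\label{mono}
(\beta\omega_j)'\ge\omega_j-C\beta(\omega_j+C_1)\ge\frac1{4\beta}.
\end{equation}
In particular, $\beta\omega_j$ is increasing once it has reached $\frac12$. Define
\[
\mathcal B=\{\beta\in(0,\beta_0):\ |1-\beta\omega_j(\beta)|<\beta^K\text{ for some }j\}.
\]
By \eqref{weyl}, at most $C\delta^{-2}$ indices $j$ contribute to $\mathcal B\cap(\delta/2,\delta)$. By \eqref{mono}, each contributes a set of measure at most $8\delta^{K+1}$. Summing over dyadic intervals proves \eqref{meas}.

For $\beta\notin\mathcal B$, expansion in eigenfunctions gives
\[
\|\cL_\beta^{-1}\|_{H^{-1/2}\to H^{1/2}}\le C\sup_j\frac{\omega_j+C_1}{\beta|1-\beta\omega_j|}\le C\beta^{-K-2}.
\]
For either sign of $a$, block elimination now shows that $\|Q_\beta^{-1}\|\le C\beta^{-K-2}$.

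Fix an integer $r\ge\max\{r_0+2,K+9\}$ that is at least the order of the derivatives in Lemma \ref{second}(1). Set
\[
\mathcal U=\{z\in\cX:\ |z-z_\beta|_r\le\beta^{K+3}\}.
\]
For $z\in\mathcal U$ we have $\|Q_{z,\beta}-Q_\beta\|\le C\beta^{K+3}$. Hence, for small $\beta\notin\mathcal B$,
\begin{equation}\label{inverse}
\|Q_{z,\beta}^{-1}\|_{\cH'\to\cH}\le\beta^{-K-3}\qquad\text{for all }z\in\mathcal U.
\end{equation}

\begin{remark}\label{resonance}
If $a>0$, then \eqref{weyl} and \eqref{mono} show that, for every large $j$, the equation $\beta\omega_j(\beta)=1$ has exactly one small root, of order $j^{-1/2}$. Thus $Q_\beta$ has a kernel at field strengths $\lambda_j$ of order $j^{1/4}$.
\end{remark}

{\bf Step 6.} We solve the nonlinear problem. Fix a small $\beta\notin\mathcal B$ and write $\cF(z)=\cF(z,\beta)$. For $z\in\mathcal U$ let $w=w(z)=\cT_zV$, where $V$ is given by Lemma \ref{tame} with $\ell=-\cF(z)$. Since $|\cF(z)|_k\le C_k(1+|z|_{k+2})$, the bounds \eqref{tame1} and \eqref{inverse} give, with new constants $c_k$,
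\begin{equation}\label{newton1}
|w|_0\le C\beta^{-c_0}|\cF(z)|_r,\qquad |w|_k\le C_k\beta^{-c_k}(1+|z|_{k+r}).
\end{equation}

We check that $w$ solves the full linearized equation up to a quadratic error. Write $\be+\p_tz=\cT_z(\alpha_1,\vartheta_1)$ pointwise on each side; here $\alpha_1$ is close to $1$. Every $\hat w=\cT_z(\hat\zeta,\hat\eta)\in\cX$ splits as
\begin{equation}\label{split}
\hat w=\cT_z\hat V+f(\be+\p_tz),
\end{equation}
where
\[
\hat\psi=\hat\zeta(0,\cdot),\qquad f=\frac{\hat\zeta-E\hat\psi}{\alpha_1},\qquad \hat V=(\hat\psi,\hat\eta-f\vartheta_1).
\]
The function $f$ vanishes at $t=-1,0,1$, and so $\hat V\in\cH$. The equation for $V$ and \eqref{gauge} give
\[
\big(D\cF(z)w+\cF(z)\big)[\hat w]=-\cF(z)[f\p_tw].
\]
Only the volume density of $\cF(z)$ appears on the right. The adjoint of $E$ maps piecewise $C^2$ functions boundedly into $H^2(\Sigma)\subset C^0(\Sigma)$. Therefore
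\begin{equation}\label{newton2}
|D\cF(z)w+\cF(z)|_0\le C|\cF(z)|_r|w|_r.
\end{equation}

There are smoothing operators $\mathcal S_\theta:\cX\to\cX$, $\theta\ge1$, with
\[
|\mathcal S_\theta z|_{k+j}\le C_{k,j}\theta^j|z|_k,\qquad |z-\mathcal S_\theta z|_k\le C_{k,j}\theta^{-j}|z|_{k+j}.
\]
To obtain them, apply the standard operators \cite{Hamilton} on $\D_\pm$, and restore the conditions at $t=-1,0,1$ by subtracting piecewise affine functions of $t$. Traces lose no derivatives in $C^k$ norms, so the estimates are preserved.

Let $\theta_0=\beta^{-L_0}$ and $\theta_{n+1}=\theta_n^{3/2}$, with $L_0$ to be chosen. Define
\[
z^{(0)}=z_\beta,\qquad z^{(n+1)}=z^{(n)}+\mathcal S_{\theta_n}w_n,\qquad w_n=w(z^{(n)}),\qquad \cF_n=\cF(z^{(n)}).
\]
As long as $z^{(n)}\in\mathcal U$, \eqref{newton1} gives, for $k\ge r$,
\[
1+|z^{(n+1)}|_k\le C_k\beta^{-c_{k-r}}\theta_n^r\,(1+|z^{(n)}|_k).
\]
The factor on the right is at most $\theta_n^{r+1}$ once $\theta_n$ is large, and $\prod_{j<n}\theta_j\le\theta_n^2$. With $m=2r+3$ it follows that
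\begin{equation}\label{high}
|w_n|_k+|\cF_n|_k\le C(k,\beta)\,\theta_n^m\qquad\text{for every }k.
\end{equation}
Put $k_1=20r(m+1)$. If $L_0$ is large enough, then for $k=k_1$ and small $\beta$ the bound \eqref{high} holds with $C(k_1,\beta)=1$. We also require $L_0>20c_0$ and $L_0\ge2(K+5)$.

We prove by induction that $z^{(n)}\in\mathcal U$ and $|\cF_n|_0\le\theta_n^{-1}$. For $n=0$ this follows from \eqref{approx}. Suppose that it holds up to $n$. Interpolating with \eqref{high} for $k=k_1$ and using \eqref{newton1}, we obtain in turn
\begin{equation}\label{low}
|\cF_n|_r\le C\theta_n^{-19/20},\qquad |w_n|_0\le\theta_n^{-9/10},\qquad |w_n|_r\le\theta_n^{-4/5}.
\end{equation}
Thus
\[
|z^{(n+1)}-z_\beta|_r\le C\sum_{j\le n}\theta_j^{-4/5}\le C\beta^{4L_0/5}\le\beta^{K+5},
\]
and $z^{(n+1)}\in\mathcal U$. By Taylor's formula and \eqref{newton2},
\begin{align*}
|\cF_{n+1}|_0&\le C\big(|w_n|_r^2+|\cF_n|_r|w_n|_r+|w_n-\mathcal S_{\theta_n}w_n|_2\big)\\
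&\le C\big(\theta_n^{-8/5}+\theta_n^{m+2-k_1}\big)\le\theta_{n+1}^{-1}.
\end{align*}
This closes the induction.

For each $k$, interpolation between \eqref{low} and \eqref{high} with a much larger index shows that $\sum_n|w_n|_k<\infty$. Hence $z^{(n)}$ converges in every norm to some $z\in\cX$. This limit satisfies $\cF(z)=0$ and $|z-z_\beta|_r\le\beta^{K+5}$, which proves (1).

\medskip
{\bf Step 7.} It remains to prove uniqueness. Let $\tilde z$ be as in (2). Reparametrize its streamlines, keeping $t=-1,0,1$ fixed, so that $w=\tilde z-z$ satisfies
\[
w^0=(1-t^2)\,w^0(0,\cdot).
\]
This is possible because $t+\tilde z^0$ is strictly increasing in $t$. The flow is unchanged, and the inverse function theorem gives $|w|_8\le C\beta^{K+4}$.

Split $w=\cT_zV+f(\be+\p_tz)$ as in \eqref{split}. The first component gives
\[
f(1+\p_tz^0)=(1-t^2)(\cT_zV)^0(0,\cdot)-(\cT_zV)^0,
\]
and hence $\|w\|_{L^2(\D)}\le C\|V\|_\cH$. Since $\cF(z)=0$, \eqref{gauge} shows that $f(\be+\p_tz)$ lies in the kernel of $D^2I_\beta(z)$. Since also $\cF(\tilde z)=0$, Taylor's formula gives $\|Q_{z,\beta}V\|_{\cH'}\le C|w|_2^2$. By \eqref{inverse}, the embedding $H^4(\D_\pm)\subset C^2(\D_\pm)$ and interpolation,
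\[
\|w\|_{L^2}\le C\beta^{-K-3}|w|_2^2\le C\beta^{-K-3}|w|_8\|w\|_{L^2}\le C\beta\|w\|_{L^2}.
\]
Thus $w=0$ for small $\beta$. This proves Theorem \ref{main}, and with it Theorem \ref{existence}. \qed

\end{document}
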